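\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Opt}{\mathcal{OPT}}
\newcommand{\Exchange}{\textsc{Exchange}}
\newcommand{\Grow}{\textsc{Grow-Ears}}
\newcommand{\Ear}{\textsc{Ear}}

\title{Local Improvement Approximates the\\ Minimum Equivalent Digraph within $3/2+\varepsilon$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum SCSS (strongly connected spanning subgraph) problem asks for the fewest edges that keep a digraph strongly connected. It is the NP-hard part of the minimum equivalent graph problem. The $k$-\Exchange\ algorithm replaces up to $k$ edges of its solution by fewer edges for as long as it can. Khuller, Raghavachari and Young showed that its performance guarantee is $7/4$ for $k=2$, and asked for a proof that the guarantee improves with $k$.

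This paper gives such a proof and determines the limit. The guarantee is at most $5/3$ for $k=5$, and it tends to exactly $3/2$ as $k$ grows. The analysis moves a local optimum toward a global one by exchanges that neither gain nor lose, and shows that local optimality survives these moves.

The paper also gives a linear-time algorithm with guarantee $3/2+\varepsilon$, for any fixed $\varepsilon>0$. The best previous guarantee in linear time was $5/3$.
\end{abstract}

\section{Introduction}

A \emph{minimum equivalent graph} (MEG) of a digraph is a smallest set of its edges with the same reachability relation. The problem splits into an acyclic instance, which is solved by one transitive closure \cite{AGU}, and one instance for each strong component \cite{MT}. The strongly connected case is the \emph{minimum SCSS problem}. A performance guarantee for it gives the same guarantee for the MEG problem, so we consider only strongly connected digraphs.

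Khuller, Raghavachari and Young \cite{KRY} gave the first guarantees below 2. They obtained $\pi^2/6+\varepsilon\approx1.645$ by contracting long cycles, and $7/4$ in nearly linear time. They also proved that the local improvement algorithm $2$-\Exchange\ has guarantee exactly $7/4$. One of their open problems is to show that larger exchanges do better.

The polynomial-time guarantee was later lowered to $3/2$ by Vetta \cite{Vetta} and by Berman, DasGupta and Karpinski \cite{BDK}, who point out gaps in the earlier proof. Hajiaghayi and Yun \cite{HY} recently gave a new proof of this bound and improved it to $3/2-\varepsilon_0$, where $\varepsilon_0>2^{-331}$. All of these algorithms are guided by a matching. We show that plain local improvement, which uses nothing about the problem but a test for strong connectivity, comes arbitrarily close to $3/2$.

\subsection{Our Results}

Let $G$ have $n$ vertices and $m$ edges, and let $\Opt(G)$ be the size of a minimum SCSS. Our main result (Theorem~\ref{main}) is that every output of $k$-\Exchange\ has at most
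\[
n+\frac{\Opt(G)}2+O\!\left(\frac{\log\log k}{\log k}\right)n
\]
edges. We also give examples on which the ratio approaches $3/2+1/(2k)$. Since $\Opt(G)\ge n$, the performance guarantee tends to exactly $3/2$. A separate short argument shows that $k=5$ already gives $5/3$. Table~\ref{bounds} summarizes these bounds.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}\hline
$k$ & Upper Bound & Lower Bound\\ \hline
2 & $7/4$ \cite{KRY} & $7/4$ \cite{KRY}\\
5 & $5/3$ & $8/5$\\
large & $3/2+O(\log\log k/\log k)$ & $3/2+1/(2k)$\\ \hline
\end{tabular}
\caption{The performance guarantee of $k$-\Exchange.}
\label{bounds}
\end{table}

The difficulty is that strong connectivity is a global property, so two exchanges that are each feasible need not be feasible together. We work with one kind of exchange that can always be combined. A solution is a tree of strongly connected clusters, and the edges between clusters can be replaced by edges of an optimal solution at no cost. The Reattachment Lemma shows that, after all of them are replaced at once, the solution is still locally optimal for a smaller value of $k$. We then contract the new edges and repeat.

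Our second result (Theorem~\ref{linear}) is an algorithm with guarantee $3/2+\varepsilon$ that runs in $O(m/\varepsilon)$ time. It improves the linear-time guarantee of $5/3$ due to Zhao, Nagamochi and Ibaraki \cite{ZNI}.

Neither result lowers the best polynomial-time guarantee, that of \cite{HY}, and neither applies to weighted digraphs.

\subsection{Other Related Work}

Our analysis of $k$-\Exchange\ starts from the analysis of $2$-\Exchange\ in \cite{KRY}, which is the source of Lemmas~\ref{contraction} and~\ref{tree}. Exchanges of bounded size were analyzed for set packing by Hurkens and Schrijver \cite{HS}. Traub and Zenklusen \cite{TZ} apply local search to undirected network design, using a modified objective and moves of unbounded size.

Our linear-time algorithm is a version of the matching completion procedure of Hajiaghayi and Yun \cite{HY}. Extendible edges, Lemma~\ref{matching}, the idea of growing ears along a matching, and the bound $\Opt(G)+n/2$ in polynomial time are theirs. We add a set of rules under which no step has to search the graph, because every path is read from four fixed branchings. Georgiadis \cite{G} used such branchings to find small 2-vertex-connected subgraphs.

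\section{Preliminaries}

Digraphs may have parallel edges. Paths and cycles are directed and simple. Contracting a cycle $Z$ merges its vertices, deletes the resulting loops and keeps parallel edges; the result is written $G/Z$. A cycle of $G/Z$ extends to a cycle of $G$, so contraction never increases the maximum cycle length. A minimal SCSS is the union of an in-branching and an out-branching, and so has at most $2n-2$ edges.

For an SCSS $F$ of a digraph with $n$ vertices, define its \emph{excess} to be
\[
c(F)=|F|-(n-1).
\]
Call $F$ \emph{$k$-optimal} if there is no SCSS $F'$ with $|F'|<|F|$ and $|F-F'|\le k$. For $k\ge1$, a $k$-optimal SCSS is minimal.

\begin{lemma}[Contraction Lemma]\label{contraction}
Let $F$ be $k$-optimal in $G$, where $k\ge1$, and let $Z$ be a cycle of $F$. Then the only edges of $F$ that vanish in $F/Z$ are those of $Z$, the set $F/Z$ is $k$-optimal in $G/Z$, and $c(F/Z)=c(F)-1$. Also, $\Opt(G/Z)\le\Opt(G)$.
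\end{lemma}

\begin{proof}
Any other edge of $F$ joining two vertices of $Z$ could be deleted. So $F$ loses exactly $|Z|$ edges and $|Z|-1$ vertices. If $F'$ improves on $F/Z$, then $F'\cup Z$ improves on $F$ by the same exchange. Finally, the image of an SCSS of $G$ is an SCSS of $G/Z$.
\end{proof}

\section{Lower Bounds on $\Opt(G)$}

We use two lower bounds, one for each algorithm.

A \emph{tree partition} of an SCSS $F$ divides the vertices into \emph{clusters} with two properties. Each cluster induces a strongly connected subgraph of $F$, and contracting the clusters turns $F$ into a tree with each edge replaced by a 2-cycle. These 2-cycles are the \emph{links}. Two clusters joined by a link are \emph{adjacent}.

Every minimal SCSS $F$ has a tree partition, obtained by contracting cycles of three or more edges until none is left. Indeed, each remaining edge then lies on a 2-cycle, no two remaining edges are parallel, and the 2-cycles form a tree. We call such a partition \emph{standard}.

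\begin{lemma}[Tree Lemma]\label{tree}
Let $F$ be $2$-optimal in $G$, and take a tree partition of $F$ with $b$ links.
\begin{enumerate}
\item[(i)] Every edge of $G$ lies inside a cluster or joins adjacent clusters. Every SCSS of $G$ has an edge in each direction between any two adjacent clusters.
\item[(ii)] If the partition is standard, then $2c(F)\le\Opt(G)+b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose an edge $e$ goes from cluster $B$ to a different, non-adjacent cluster $B'$. Then $e$ and the tree path from $B'$ to $B$ strongly connect all the clusters on that path. So $e$ can replace two edges of the tree path from $B$ to $B'$, a contradiction. It follows that the only edges of $G$ crossing the cut defined by a link are those between its two clusters. This proves (i).

If the partition was made by $t$ contractions, then $c(F)=t+b$ and $n-1\ge 2t+b$. Hence $2c(F)\le n-1+b\le\Opt(G)+b$.
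\end{proof}

For the second bound, fix a root $r$. An edge $(u,v)$ with $u,v\ne r$ is \emph{extendible} if some path from $v$ to $r$ avoids $u$ and some path from $r$ to $u$ avoids $v$. A \emph{matching} is a set of extendible edges with distinct tails and distinct heads. A matching $M$ divides the vertices other than $r$ into cycles and exactly $n-1-|M|$ paths, where a path may be a single vertex.

\begin{lemma}[Matching Lemma \cite{HY}]\label{matching}
Some matching has at least $2(n-1)-\Opt(G)$ edges.
\end{lemma}

\begin{proof}
Inside a minimum SCSS, take an in-branching and an out-branching rooted at $r$. They have at least $2(n-1)-\Opt(G)$ edges in common. These edges avoid $r$ and have distinct tails and distinct heads. The paths in the two branchings show that they are extendible.
\end{proof}

\section{$k$-Exchange Algorithm}

The algorithm of \cite{KRY} can be stated as follows. It runs in polynomial time for fixed $k$, and its output is $k$-optimal.

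\begin{tabbing}
999\=999\=\kill
$k$-\Exchange$(G=(V,E))$\\
1\> $F\leftarrow E$\\
2\> \textbf{while} some SCSS $F'$ has $|F'|<|F|$ and $|F-F'|\le k$\\
3\>\> $F\leftarrow F'$\\
4\> \textbf{return} $F$
\end{tabbing}

\begin{theorem}\label{main}
Let $q\ge2$ be an integer and let $k\ge2(17q^3)^q$. Every $k$-optimal SCSS $F$ satisfies
\[
|F|\le n-1+\frac{\Opt(G)}2+\frac{5n}{2q}.
\]
Hence the performance guarantee of $k$-\Exchange\ is at most $3/2+O(\log\log k/\log k)$.
\end{theorem}

The aim is to show that $2c(F)$ is not much more than $\Opt(G)$. If there are few links, the Tree Lemma says so. If there are many, we replace them by edges of an optimal solution and contract them. Each link then takes two edges from the optimum and at most one unit from the excess. To repeat this, we need the new solution to be locally optimal.

\subsection{Reattaching the Clusters}

Fix a tree partition of $F$, and let $H$ be the set of edges of $F$ inside clusters. For $\Phi\subseteq H$, a \emph{fragment} of $H-\Phi$ is a strong component of $(V,H-\Phi)$ that is not a whole cluster. The partition is \emph{$\lambda$-robust} if $H-\Phi$ has at most $\lambda|\Phi|$ fragments for every $\Phi\subseteq H$.

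\begin{lemma}\label{robust}
Let $F$ be a minimal SCSS on at most $n$ vertices, with no cycle longer than $q$. Any tree partition of $F$ can be made $4q^3$-robust by contracting at most $n/q^2$ cycles of $F$, each inside a cluster.
\end{lemma}

\begin{proof}
For each $e\in H$, choose a cycle $Z_e\subseteq H$ through $e$. Call an edge \emph{heavy} if it lies on $Z_e$ for more than $2q^3$ edges $e$. The chosen cycles have total length at most $2nq$, so there are at most $n/q^2$ heavy edges. While a heavy edge remains, contract a cycle of $H$ through it.

Afterwards, each remaining edge $e$ of $H$ lies on a closed walk in $H$, the image of $Z_e$, and each edge lies on at most $2q^3$ of these walks. Given $\Phi$, at most $2q^3|\Phi|$ edges have a walk that meets $\Phi$. Every other edge of $H$ lies within a strong component of $H-\Phi$. A cluster that splits into $j\ge2$ fragments has at least $j-1\ge j/2$ edges of $H$ between different fragments. So there are at most $4q^3|\Phi|$ fragments.
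\end{proof}

To \emph{reattach} the clusters is to replace each edge of each link by an arbitrary edge of $G$ with the same tail cluster and the same head cluster. The result is an SCSS with the same size and the same tree partition.

\begin{lemma}[Reattachment Lemma]\label{reattach}
Let $F^*$ be obtained from $F$ by reattaching the clusters of a $\lambda$-robust tree partition. If $F$ is $(4\lambda+1)k$-optimal, then $F^*$ is $k$-optimal.
\end{lemma}

\begin{proof}
Suppose $F'$ is an SCSS with $|F'|<|F^*|$ such that $\Phi=F^*-F'$ has at most $k$ edges. Call the link edges of $F$ \emph{old} and their replacements \emph{new}. We will change almost all new edges in $F'$ back to old ones.

Let $Q$ be obtained from $F'$ by contracting the strong components of $H-\Phi$. Then $Q$ is strongly connected. Its nodes are whole clusters and at most $\lambda k$ fragments.

If there are fragments, choose one as a root, and take an in-branching and an out-branching of $Q$. From each other fragment, follow the in-branching forward to the next fragment, and follow the out-branching backward to the previous fragment. These at most $2\lambda k$ paths make the fragments mutually reachable. On each path, only the first and last edges touch a fragment. Call those edges \emph{protected}; there are at most $4\lambda k$ of them.

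Obtain $F''$ from $F'$ by replacing every unprotected new edge by the corresponding old edge. We claim that $F''$ is an SCSS. It contains $H-\Phi$, so it suffices to consider the effect on $Q$. Replacing an edge between two whole clusters does not change $Q$. If there are no fragments, this proves the claim.

Otherwise, the chosen paths survive, so the fragments remain mutually reachable. Given a whole cluster, take a path in $Q$ from it to a fragment, stopping at the first fragment met. Only the last edge of this path can be affected. Its replacement starts at the same node and ends in the same split cluster, hence in some fragment. So every whole cluster still reaches a fragment. By symmetry, it is still reached from one. This proves the claim.

Now $|F''|\le|F'|<|F|$. An edge of $F-F''$ is either an edge of $H\cap\Phi$, or an old edge whose replacement is in $\Phi$ or is protected. So $|F-F''|\le k+4\lambda k$, contrary to the assumption on $F$.
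\end{proof}

\subsection{The Performance Guarantee}

\begin{proof}[Proof of Theorem~\ref{main}]
We transform the pair $(G,F)$ in rounds. Throughout, $n$ is the original number of vertices, and contractions apply to both $G$ and $F$. A round has five steps.

\begin{enumerate}
\item While $F$ has a cycle longer than $q$, contract it.
\item Take a standard tree partition of $F$, without contracting the clusters. Let $b$ be the number of links. If $b\le n/q$, stop.
\item Make the partition $4q^3$-robust, using Lemma~\ref{robust}.
\item Let $A$ be a minimum SCSS of the current $G$. Reattach the clusters using edges of $A$. This is possible by Lemma~\ref{tree}(i).
\item While a link edge remains, contract a cycle of $F$ through it.
\end{enumerate}

These steps are valid as long as $F$ stays $2$-optimal. Contractions preserve the optimality parameter. By the Reattachment Lemma, Step 4 turns a $17q^3j$-optimal solution into a $j$-optimal one. So $F$ stays $2$-optimal throughout the first $q$ rounds.

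Consider Step 5. The two edges of a link are the only edges of $F$ crossing the cut that the link defines. A cycle therefore uses both of them or stays on one side of the cut, and contracting a cycle on one side preserves the cut. So Step 5 makes at most $b$ contractions and lowers $c(F)$ by at most $b$. All $2b$ link edges belong to $A$ and vanish, so $\Opt(G)$ falls by at least $2b$.

Thus each completed round lowers $\Opt(G)$ by more than $2n/q$. No step raises $\Opt(G)$, and initially it is less than $2n$. Hence the process stops within the first $q$ rounds.

Now follow the quantity
\[
\Delta=2c(F)-\Opt(G).
\]
Steps 2 and 4 leave $\Delta$ unchanged, and Step 5 does not decrease it. Each contraction in Step 1 or Step 3 decreases it by at most 2. A contraction in Step 1 removes at least $q$ vertices, so there are at most $n/q$ of these over all rounds. There are at most $q\cdot n/q^2=n/q$ contractions in Step 3 over all rounds.

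When the process stops, Lemma~\ref{tree}(ii) gives $\Delta\le b\le n/q$. So initially $\Delta\le 5n/q$, which is the stated inequality.

For $n\ge2$ we have $\Opt(G)\ge n$, so the ratio is at most $3/2+5/(2q)$. For large $k$ we may take $q=\Theta(\log k/\log\log k)$.
\end{proof}

\subsection{Small Exchanges}

Theorem~\ref{main} needs a large $k$. One step of reattachment, with a direct count, already helps at $k=5$.

\begin{theorem}\label{five}
The performance guarantee of $5$-\Exchange\ is at most $5/3$.
\end{theorem}

\begin{proof}
Let $F$ be $5$-optimal. Contract cycles of $F$ with at least four edges until none is left. Say there are $h$ such contractions, and call the results $G'$ and $F'$. Take a standard tree partition of $F'$, made by $t$ contractions and having $b$ links. Then
\begin{equation}\label{count}
c(F)=h+t+b,\qquad 3h+2t+b\le n-1\le\Opt(G).
\end{equation}

Each of the $t$ contracted cycles extends to a cycle of $F'$. So it is itself a triangle of $F'$, joining three vertices that had not yet been merged with each other. Thus a cluster $B$ is a tree-like union of $t_B$ triangles on $2t_B+1$ vertices. Deleting the edges of one triangle splits $B$ into three strongly connected \emph{parts}.

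Let $A$ be a minimum SCSS of $G'$. A \emph{detour} in $B$ is a pair $(x,y)$ of distinct vertices of $B$ such that, for some adjacent cluster $N$, the set $A$ has an edge from $x$ to $N$ and an edge from $N$ to $y$. Replacing the link between $B$ and $N$ by these two edges gives a path from $x$ to $y$ through $N$ at no cost.

Fix a triangle, with parts $P_1\to P_2\to P_3\to P_1$ and indices taken modulo 3. No detour goes from $P_i$ to $P_{i+1}$, since it would replace an edge of the triangle in a 3-exchange. Nor can there be both a detour $(x,y)$ from $P_i$ to $P_{i-1}$ and a detour $(x',y')$ from $P_{i-1}$ to $P_{i-2}=P_{i+1}$. If they use different clusters, together they replace an edge of the triangle in a 5-exchange. If they use the same cluster, $(x,y')$ is a detour from $P_i$ to $P_{i+1}$. Hence all detours between different parts end in the same part.

Suppose $y$ is the head of a detour $(x,y)$. The last edge of a path from $x$ to $y$ in $F'$ within $B$ belongs to a triangle that contains $y$ and puts $x$ and $y$ in different parts. Charge $y$ to that triangle. By the previous paragraph, each triangle is charged by at most one vertex.

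So at least $t_B+1$ vertices of $B$ are heads of no detour. By Lemma~\ref{tree}(i), a path in $A$ that leaves $B$ and returns does so through a single adjacent cluster. Therefore, if $t_B\ge1$, each of those vertices is entered by an edge of $A$ inside $B$. Adding the edges between clusters gives
\[
t+2b\le|A|\le\Opt(G).
\]
With (\ref{count}), this yields $3c(F)\le2\,\Opt(G)$. Hence $|F|=n-1+c(F)\le\frac53\Opt(G)$.
\end{proof}

\subsection{Lower Bounds on the Performance Ratio}

\begin{theorem}\label{lower}
For every $k\ge2$, the performance guarantee of $k$-\Exchange\ is at least $3/2+1/(2k)$.
\end{theorem}

\begin{proof}
Take a vertex $r$ and $N\ge2$ groups in cyclic order. Each group has vertices $a_1,\dots,a_k$ and $w_1,\dots,w_k$. Write $a_0=a_{k+1}=r$. In each group, $F$ contains the cycle $a_0,a_1,\dots,a_{k+1}$ and the edges $(a_i,w_i)$ and $(w_i,a_i)$ for $1\le i\le k$. The graph $G$ also has \emph{extra} edges: $(w_i,a_{i-1})$ for $2\le i\le k$, and an edge from $w_1$ to the vertex $a_k$ of the next group.

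The extra edges and the edges $(a_i,w_i)$ form a cycle through every vertex but $r$. So $\Opt(G)\le2kN+2$, while $|F|=(3k+1)N$. The algorithm can reach $F$ by deleting the extra edges. It remains to show that $F$ is $k$-optimal.

Every SCSS has an edge into and an edge out of each $w_i$. So an SCSS $F'$ smaller than $F$ omits some edge $(a_i,a_{i+1})$, with $0\le i\le k$. A path in $F'$ from $a_i$ to $r$ must then use the $i$ extra edges leaving $w_i,\dots,w_1$. A path from $r$ to $a_{i+1}$ must use the $k-i$ extra edges entering $a_k,\dots,a_{i+1}$. These edges are distinct, so $|F'-F|\ge k$, and therefore $|F-F'|>k$.
\end{proof}

\section{Ear-Growing Algorithm}

We turn to the linear-time algorithm. It uses the following result. The existence of the branchings goes back to Whitty \cite{Whitty}.

\begin{theorem}[Georgiadis and Tarjan \cite{GT}]\label{trees}
Let $G$ be strongly connected, with root $r$. In $O(m)$ time one can find two in-branchings rooted at $r$ such that, for each vertex $v$, the two paths from $v$ to $r$ share only vertices that lie on every path from $v$ to $r$ in $G$.
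\end{theorem}

Fix two such in-branchings, the corresponding two out-branchings, and a matching $M$. The words ``successor'' and ``predecessor'' refer to $M$.

The algorithm grows a set $R$, initially $\{r\}$, which is strongly connected by the edges chosen so far. An \emph{exit path} from $v\notin R$ is the path from $v$ in one of the two in-branchings, cut off at its first vertex in $R$. If $(u,v)\in M$, then some exit path from $v$ avoids $u$, because $(u,v)$ is extendible.

The components of $M$ on the vertices outside $R$ are \emph{pieces}. A piece is \emph{intact} if it is a whole component of $M$, and \emph{broken} otherwise. Broken pieces are paths. In this section a \emph{triangle} is an intact 3-cycle.

There are two operations. Each adds to $R$ all the vertices it uses.
\begin{itemize}
\item $\Ear(u)$ applies when there is an edge from $R$ to $u\notin R$. Choose that edge. If $u$ has a successor $v\notin R$, choose $(u,v)$ and an exit path from $v$ that avoids $u$. Otherwise choose any exit path from $u$.
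\item To \emph{attach} an intact cycle $Z$, choose an edge from $R$ to $Z$, all edges of $Z$, and an exit path that meets $Z$ only in its first vertex.
\end{itemize}
The \emph{cost} of a step is the number of edges chosen minus the number of vertices added. The two operations cost 1 and 2, respectively.

Until $R=V$, the algorithm $\Grow(G,M)$ applies the first applicable rule below. Each of Rules 1, 2 and 3(a) includes its mirror image, in which all directions are reversed and the out-branchings are used.

\begin{enumerate}
\item If an edge of $M$ goes from $R$ to $u\notin R$, perform $\Ear(u)$.

\item Now all pieces are intact. Suppose an edge goes from $R$ to a vertex $u$ in a piece that is not a triangle. If the piece is a path or a 2-cycle, perform $\Ear(u)$. Otherwise attach it, using the exit path in the first in-branching from a vertex of the piece with least depth.

\item Now every vertex outside $R$ with an edge to or from $R$ lies in a triangle. Choose such a triangle. Let $X$ be the set of its vertices with an edge from $R$, and $Y$ the set of those with an edge to $R$.
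\begin{enumerate}
\item If the successor of some $u\in X$ is not in $Y$, perform $\Ear(u)$.
\item Otherwise, since (a) and its mirror image both fail, $Y$ is exactly the set of successors of $X$. If $|X|\ge2$, name the triangle $x\to y\to z\to x$ so that $x,y\in X$. Then $z\in Y$. Choose the four edges of the route from $R$ through $x,y,z$ to $R$, and add $x,y,z$ to $R$.
\item Otherwise, name the triangle $x\to y\to z\to x$ so that $X=\{x\}$ and $Y=\{y\}$. Take an in-branching whose path from $z$ to $r$ avoids $y$. Attach the triangle, using the exit path in this branching from $x$ if $x$ is on that path, and from $z$ if not.
\end{enumerate}
\end{enumerate}

\begin{lemma}\label{ears}
If $M$ has $p$ paths, then $\Grow(G,M)$ returns an SCSS with at most $\frac32(n-1)+p$ edges.
\end{lemma}

\begin{proof}
Give a piece with $j$ vertices a credit of
\[
\lceil j/2\rceil\ \text{ if broken},\qquad
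j/2+1\ \text{ if an intact path},\qquad
j/2\ \text{ if an intact cycle}.
\]
The total credit depends only on $R$, and it starts at $(n-1)/2+p$. It suffices to show that each step lowers it by at least the cost of the step.

Moving a single vertex into $R$ never raises the total. For a path this follows from $\lceil i/2\rceil+\lceil j/2\rceil\le\lceil(i+j+1)/2\rceil$. For a cycle it follows from $\lceil(j-1)/2\rceil\le j/2$. Moving a vertex of a triangle lowers the total by $1/2$. So in each step we may count the effect of some of the added vertices and ignore the rest.

In Rule 1, $u$ is the first vertex of a broken piece. Removing its first two vertices, or its only vertex, releases 1.

In Rule 2, an intact path with $j$ vertices loses two consecutive vertices or its last vertex. What remains has credit at most $j/2$, so at least 1 is released. A 2-cycle is removed entirely and releases 1. A cycle with at least four vertices releases at least 2.

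In Rule 3(a), removing $u$ and its successor releases $1/2$. Let $w$ be the last vertex of the exit path outside $R$. It is not $u$, which the path avoids. It is not the successor of $u$, which has no edge to $R$. So $w$ is either the third vertex of the triangle or a vertex of another triangle. Either way, removing it releases at least $1/2$ more.

Rule 3(b) costs 1 and releases $3/2$.

In Rule 3(c), the exit path avoids $y$, and neither $x$ nor $z$ has an edge to $R$. So its last vertex outside $R$ lies in another triangle. The step releases at least $3/2+1/2=2$.
\end{proof}

\section{Implementation}

\begin{theorem}\label{linear}
For $0<\varepsilon\le1$, an SCSS with at most $\Opt(G)+(\frac12+\varepsilon)n$ edges can be found in $O(m/\varepsilon)$ time. The performance guarantee is $3/2+\varepsilon$.
\end{theorem}

\begin{proof}
Compute the four branchings by Theorem~\ref{trees}. Compute their depths and their preorder and postorder numbers, so that an ancestor test takes constant time. An edge $(u,v)$ with $u,v\ne r$ is extendible exactly when one of the in-branching paths from $v$ avoids $u$ and one of the out-branching paths to $u$ avoids $v$. So the extendible edges are found in $O(m)$ time.

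Our matchings are ordinary matchings in a bipartite graph of tails and heads. After $\ell$ phases, each taking $O(m)$ time, the algorithm of Hopcroft and Karp \cite{HK} has a matching of at least $\ell/(\ell+1)$ times the maximum size. Take $\ell=\lceil1/\varepsilon\rceil$. By the Matching Lemma, the number of paths is then
\[
p\le\Opt(G)-(n-1)+\varepsilon n.
\]
Lemma~\ref{ears} gives the stated size.

It remains to run \Grow\ in $O(m)$ time. When a vertex joins $R$, scan its edges. For each edge whose other end $u$ is outside $R$, record it at $u$ as an edge from $R$ or to $R$. Also put it on one of three lists: the first if it is in $M$, otherwise the third if the component of $M$ containing $u$ is a 3-cycle, and otherwise the second. Discard an edge when it is found at the front of its list with both ends in $R$. Each edge is inserted and discarded at most once.

The first nonempty list determines the rule. The case within Rule 3 and the choice of branching take constant time. A vertex of least depth in a cycle is found in time proportional to the length of the cycle. Every vertex of an attached cycle or of an exit path ends up in $R$. So, apart from list maintenance, a step takes time proportional to the number of vertices it adds.
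\end{proof}

With a maximum matching, the same algorithm has guarantee $3/2$ and runs in $O(m\sqrt n)$ time.

\section{Open Problems}

The bounds of Theorems~\ref{main} and~\ref{lower} approach $3/2$ at very different rates. Is the guarantee of $k$-\Exchange\ equal to $3/2+\Theta(1/k)$?

The examples in Theorem~\ref{lower} have cycles longer than $k$. It would be interesting to know the limiting guarantee on digraphs of bounded cycle length.

Reattachment is free only because all edges have the same cost. We do not know whether it has a useful analogue for weighted digraphs.

\begin{thebibliography}{99}

\bibitem{AGU} A.~V. Aho, M.~R. Garey and J.~D. Ullman, \emph{The transitive reduction of a directed graph}, SIAM J. Comput., 1 (1972), pp.~131--137.

\bibitem{BDK} P. Berman, B. DasGupta and M. Karpinski, \emph{Approximating transitive reductions for directed networks}, in Proc. WADS, 2009.

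\bibitem{G} L. Georgiadis, \emph{Approximating the smallest 2-vertex connected spanning subgraph of a directed graph}, in Proc. ESA, 2011.

\bibitem{GT} L. Georgiadis and R.~E. Tarjan, \emph{Dominator tree certification and divergent spanning trees}, ACM Trans. Algorithms, 12 (2016), article 11.

\bibitem{HY} M. Hajiaghayi and C. Yun, \emph{Breaking the $3/2$ barrier for minimum strongly connected spanning subgraphs}, arXiv:2611.35563, 2026.

\bibitem{HK} J.~E. Hopcroft and R.~M. Karp, \emph{An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs}, SIAM J. Comput., 2 (1973), pp.~225--231.

\bibitem{HS} C.~A.~J. Hurkens and A. Schrijver, \emph{On the size of systems of sets every $t$ of which have an SDR, with an application to the worst-case ratio of heuristics for packing problems}, SIAM J. Discrete Math., 2 (1989), pp.~68--72.

\bibitem{KRY} S. Khuller, B. Raghavachari and N. Young, \emph{Approximating the minimum equivalent digraph}, SIAM J. Comput., 24 (1995), pp.~859--872; arXiv:cs/0205040.

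\bibitem{MT} D.~M. Moyles and G.~L. Thompson, \emph{An algorithm for finding a minimum equivalent graph of a digraph}, J. ACM, 16 (1969), pp.~455--460.

\bibitem{TZ} V. Traub and R. Zenklusen, \emph{Local search for weighted tree augmentation and Steiner tree}, in Proc. SODA, 2022.

\bibitem{Vetta} A. Vetta, \emph{Approximating the minimum strongly connected subgraph via a matching lower bound}, in Proc. SODA, 2001.

\bibitem{Whitty} R.~W. Whitty, \emph{Vertex-disjoint paths and edge-disjoint branchings in directed graphs}, J. Graph Theory, 11 (1987), pp.~349--358.

\bibitem{ZNI} L. Zhao, H. Nagamochi and T. Ibaraki, \emph{A linear time $5/3$-approximation for the minimum strongly-connected spanning subgraph problem}, Inform. Process. Lett., 86 (2003), pp.~63--70.

\end{thebibliography}

\end{document}
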